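\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\begin{document}
\title[Topological hyperbolicity in Kodaira dimension one]{On the
topological hyperbolicity of families of manifolds of Kodaira
dimension one}
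\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $U$ be an irreducible complex quasi-projective variety, and let
$f:V\to U$ be a smooth projective morphism whose fibres $F$ are
connected, of dimension $n$, and have a semi-ample canonical sheaf.
A polarization defines a morphism from $U$ to the moduli scheme $P_h$
of polarized manifolds up to numerical equivalence \cite{Vie}, and $f$
will be called isotrivial if this morphism is constant.
X. L\"u, R. Sun and K. Zuo \cite{LSZ} call $U$ topologically hyperbolic
if the normalization $T$ of each subvariety of positive dimension has
the following two properties:
\begin{enumerate}
\item[i)] $\pi_1(T)$ has exponential growth.
\item[ii)] The image of $\pi_1(T)\to\pi_1(U)$ is infinite and
non-abelian.
\end{enumerate}
As a topological form of the Shafarevich conjecture, $U$ is expected
to be topologically hyperbolic whenever $U\to P_h$ is quasi-finite
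(see \cite{LSZ}, and \cite{Zuo}, Conjecture 8.1.3). We study this
problem for $\kappa(F)=1$ and for arbitrary $n$. Let $\varphi:F\to Z$
be the Iitaka fibration, let $g$ be the genus of the curve $Z$, and let
$m_p$ be the greatest common divisor of the multiplicities of the
components of $\varphi^*(p)$.

\begin{theorem}\label{main1}
Assume that the fibres of $f$ satisfy $\kappa(F)=1$ and
\begin{equation}\label{orb}
2g-2+\sum_{p\in Z}\Big(1-\frac{1}{m_p}\Big)\geq 0,
\end{equation}
for example that $g\geq 1$. Let $T\to U$ be a morphism from an
irreducible variety, such that the pullback of $f$ is not isotrivial.
Then the image of $\pi_1(T)\to\pi_1(U)$ contains a non-abelian free
group. In particular, if $U\to P_h$ is quasi-finite, $U$ is
topologically hyperbolic.
\end{theorem}

Two cases are treated in \cite{LSZ}. For a projective manifold with a
quasi-finite period map, i) and ii) are shown for smooth subvarieties.
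For elliptic surfaces without multiple fibres, $\pi_1(T)$ is shown to be
infinite and non-abelian, and for the same surfaces exponential growth
is announced in \cite{Zuo}, 8.1.4.

We will deduce \ref{main1} from a Torelli theorem for a suitable
\'etale covering of $F$. Without (\ref{orb}) no such theorem is
available, since the period map of simply connected elliptic surfaces
has fibres of positive dimension (\cite{Cha}, \cite{Klo}).
Property i) survives, nevertheless.

\begin{theorem}\label{main2}
Assume that $\kappa(F)=1$, and that $p_g(F')>0$ for some finite
\'etale covering $F'$ of some fibre. If $U$ is normal and $f$ is not
isotrivial, then $\pi_1(U)$ contains a non-abelian free group. In
particular, it has exponential growth.
\end{theorem}

For surfaces the condition on $p_g$ only excludes the Dolgachev
surfaces, i.e. the simply connected ones with $\kappa=1$ and $p_g=0$.

\begin{corollary}\label{main3}
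Let $f$ be a family of minimal surfaces of Kodaira dimension one,
with or without multiple fibres, which are not Dolgachev surfaces. If
$U\to P_h$ is quasi-finite, then i) holds for all subvarieties of
positive dimension.
\end{corollary}

These results do not settle the conjecture in full. We prove nothing
for $\kappa(F)\geq 2$, or if $p_g$ vanishes on all \'etale coverings.
If (\ref{orb}) fails, we obtain ii) only in the cases described in
\ref{extremal}.

For elliptic surfaces with constant periods, K. Oguiso and E. Viehweg
\cite{O-V} used Kodaira's list and the N\'eron-Severi lattice to see that
singular fibres do not collide, and in \cite{LSZ} their positions are
used to map the base to a hyperbolic curve. We keep the second step.
The first one is replaced by the observation that a closed $n$-form on
the total space defines a vector field on the family of the curves $Z$,
whose flow preserves the periods of $\varphi$. This needs no
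classification of singular fibres. Lifting forms killed by the Kodaira
Spencer class is a familiar device (see \cite{C-P}), and so is the use
of multiplication maps on $Z$ in Torelli problems (see \cite{Sai},
\cite{Klo}).

Multiple fibres may move without changing the Hodge structure of $F$,
and they may run into other singular fibres. We detect their motion on
a ramified cyclic covering of $F$. The family of these coverings has new
degenerate fibres, and they are controlled by the method of E. Viehweg
and K. Zuo \cite{V-Z}, which goes back to \cite{O-V}.

\section{Monodromy groups and \'etale coverings}

Let us call a group small if it has no non-abelian free subgroup.
Subgroups, quotients and extensions of small groups are small.
Throughout, $B$ denotes a smooth connected quasi-projective curve, and
$t$ a local coordinate.

\begin{lemma}\label{finite}
If the monodromy group of a smooth projective family over a normal
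variety, acting on the rational cohomology of a fibre, is small, then it
is finite.
\end{lemma}

\begin{proof}
The group does not change if the base is replaced by its smooth locus.
It is virtually solvable by \cite{Tit}, and the identity component of
its Zariski closure is semisimple by \cite{Del1}, 4.2.9.
\end{proof}

\begin{lemma}\label{cover}
Let $F'\to F$ be a connected finite \'etale covering of a fibre of $f$.
There are connected finite \'etale coverings $U'\to V$ and
$V'\to V\times_UU'$ such that:
\begin{enumerate}
\item[a)] $F'$ is a fibre of $f':V'\to U'$.
\item[b)] The kernel of $\pi_1(U')\to\pi_1(U)$ is a subquotient of
$\pi_1(F)$, and it acts on $H^*(F',\Q)$ through a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal is a section of the fibre bundle $V\times_UV\to V$, hence
$\pi_1(V\times_UV)=\pi_1(F)\rtimes\pi_1(V)$. The subgroup $N=\pi_1(F')$
has a finite orbit under $\pi_1(V)$. Let $U'$ correspond to its
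stabilizer, and $V'$ to $N\rtimes\pi_1(U')$. The kernel in b) lies in
the image of $\pi_1(F)\to\pi_1(V)$. If $F''$ is the Galois hull of $F'$
over $F$, then $F''\to F\subset V$ lifts to $U'$, and the pullback of
$f'$ to $F''$ is the product $F'\times F''$. This gives b).
\end{proof}

\section{Pluricanonical forms and isotriviality}

In this section $f:X\to B$ is a smooth projective family whose fibres
$F_b$ have semi-ample canonical sheaves. For a local holomorphic section
$\tau$ of $f_*\omega_{X/B}^\nu$ consider the continuous function
$$
N_\tau(b)=\int_{F_b}|\tau|^{2/\nu}.
$$

\begin{proposition}\label{subharmonic}
$f$ is isotrivial if and only if, on some Zariski open dense subset of
$B$, all the functions $N_\tau$ are subharmonic.
\end{proposition}

\begin{proof}
Neither condition changes if one shrinks $B$ or replaces it by a finite
covering. Doing so, an isotrivial family becomes a product, and then
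$N_\tau$ is an integral of subharmonic functions.

For the converse we may assume that $f$ extends to a semistable morphism
$\bar f:\bar X\to\bar B$ of projective manifolds, that $S=\bar B-B$ is not
empty, and that the $N_\tau$ are subharmonic on $B$. If $f$ is not
birationally isotrivial, $\det(\bar f_*\omega^\nu_{\bar X/\bar B})$ is ample
for some $\nu>1$ by \cite{Kaw1}, 1.1, and so is
$\bar f_*\omega^\nu_{\bar X/\bar B}$ by \cite{V-Z}, 2.4. Replacing $\nu$ by
a multiple we find a non-zero section $\tau$ of
$\omega^\nu_{\bar X/\bar B}(-\bar f^*S)$. Near a point of $S$, integration
in coordinates with $t=x_1\cdots x_k$ gives
$N_\tau=O(|t|^{2/\nu}\,|\log|t||^n)$. So $N_\tau$ tends to zero along $S$,
which contradicts the maximum principle.

Hence $f$ is birationally isotrivial. Birational minimal models are
connected by flops \cite{Kaw2}, so a birational class contains only
countably many of them, and each has countably many numerical classes of
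polarizations. The image of $B\to P_h$ is therefore countable, hence a
point.
\end{proof}

\begin{corollary}\label{descent}
If the family $f'$ in \ref{cover} is isotrivial, so is $f$. The same
holds for the pullbacks of $f'$ and $f$ to a curve mapping to $U'$.
\end{corollary}

\begin{proof}
Each curve in $U$ is dominated by one in $U'$, so it suffices to prove the
second statement. Pulling back $\tau$ multiplies $N_\tau$ by the degree of
the covering, and \ref{subharmonic} applies.
\end{proof}

\section{Closed forms and the Iitaka fibration}

From now on $\kappa(F)=1$. Let $G$ be a general fibre of
$\varphi:F\to Z$, and suppose first that $\omega_G\simeq\sO_G$, as is the
case if $p_g(F)>0$. Then $\sN=\varphi_*\omega_F$ is invertible. Since
a power of $\omega_F$ comes from $Z$,
\begin{equation}\label{canonical}
\omega_F=\varphi^*\sN\otimes\sO_F\Big(\sum_{p}\frac{a_p}{m_p}\,
\varphi^*(p)\Big)\quad\mbox{with integers}\quad 0\leq a_p<m_p.
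\end{equation}
Let $\Sigma_Z$ be the set of points with $a_p>0$, and write
$\deg(\sN)=2g-2+\ell$. By \cite{Fuj} one has $\ell\geq 0$.

A local section $s$ of $\sN$ is an $n$-form on an open part of $F$. It
defines a measure $\mu_s=\varphi_*|s|^2$ on $Z$, and for each cycle
$\gamma\in H_{n-1}(G,\C)$ a period $\int_\gamma s$, which is a multivalued
holomorphic one-form outside of the critical values of $\varphi$.
The measure $\mu_s$ is a hermitian form in the periods, whose coefficients
are constants given by the intersection matrix of $G$. If $s$ generates
$\sN$ at $p$ and if $z$ is a coordinate centered at $p$, then
\begin{equation}\label{density}
c\cdot|dz|^2\leq\mu_s\leq c'\cdot|z|^{-2\beta}\,|dz|^2
\end{equation}
for some $c,c'>0$ and some $\beta<1$. The upper bound is obtained by
integrating in coordinates on a log resolution of $\varphi^*(p)$. The
lower bound holds since, by (\ref{canonical}), along a component of
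multiplicity $k$ the form $s$ vanishes to order at most $k-1$.

\begin{definition}\label{unitary}\
\begin{enumerate}
\item[a)] $\Delta_Z$ is the finite set of points $p\in Z$ at which some
period of a local generator of $\sN$ does not extend to a single valued
holomorphic form. We write $d=\#\Delta_Z$.
\item[b)] $F$ is of unitary type if the periods of a local generator
of $\sN$ span a space of dimension one.
\end{enumerate}
\end{definition}

\begin{lemma}\label{count}\
\begin{enumerate}
\item[i)] If $F$ is of unitary type, then either $d=\ell=0$ or $0<\ell<d$.
\item[ii)] If $Z=\P^1$ and $p_g(F)>0$, then $\sN$ is globally generated
and $d\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For unitary type, $\mu_s$ is a constant multiple of $|\int_\gamma s|^2$,
for any $\gamma$ with non-zero period. By (\ref{density}) the period of a
generator at $p$ has the form
\begin{equation}\label{exponent}
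z^{-b_p}\cdot u(z)\,dz\quad\mbox{with}\quad 0\leq b_p<1
\end{equation}
and with a unit $u$. So $p\in\Delta_Z$ if and only if $b_p>0$, and
counting zeros gives $\ell=\sum b_p$. This proves i).

In ii) one has $\deg(\sN)\geq 0$, hence $\ell\geq 2$. By \cite{Del2},
1.13, the variation of Hodge structures $R^{n-1}\varphi_*\C$ is a direct
sum of complex variations whose local systems are irreducible. Its
$(n-1,0)$ part has rank one, so it lies in one summand $\V$, and the
periods form a local system dual to $\V$. Therefore $\V$ extends to
$\P^1-\Delta_Z$. For $d\leq 2$ it would have rank one, contradicting i).
\end{proof}

Let us turn to families. By the invariance of plurigenera \cite{Siu} the
sheaves $f_*\omega_{V/U}^\nu$ commute with base change. So the Iitaka
fibrations fit together to a morphism $\varphi:V\to W$, with $W\to U$ a
smooth family of curves. We use the same letters for a family
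$f:X\to B$ over a curve. The next lemma, well known for surfaces, needs
no assumption on $\omega_G$.

\begin{lemma}\label{multiple}
The points $p\in W$ with $m_p>1$ form a finite \'etale covering of $B$, on
which $m_p$ is locally constant.
\end{lemma}

\begin{proof}
Write a neighborhood of $p$ as $D_1\times D$, where $D\subset B$ is a disk
and $D_1$ a closed disk. We may assume that $\varphi$ has no critical
value on $\partial D_1\times D$, and none on $D_1\times\{0\}$ other than
$p$. The manifolds with boundary $P_t=\varphi^{-1}(D_1\times\{t\})$ form a
differentiably trivial family. So the quotient of $\pi_1(P_t)$ by the
normal subgroup generated by the loops in a fibre over the boundary is
independent of $t$. This quotient is the free product of the groups
$\Z/m_q$, for $q\in D_1\times\{t\}$, since filling in a component of
multiplicity $k$ kills the $k$-th power of the loop around $q$. Hence
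$P_t$ contains no multiple fibre if $m_p=1$, and otherwise exactly one, of
multiplicity $m_p$. The set in question is thus a topological covering of
$B$ contained in the curve of critical values, and the lemma follows.
\end{proof}

Assume again that $\omega_G\simeq\sO_G$. Since $\varphi$ is
equidimensional, $\sN=\varphi_*\omega_{X/B}$ is reflexive on the smooth
surface $W$, hence invertible. One has
$\omega_{X/B}=\varphi^*\sN\otimes\sO_X(\varphi^*A)$, for a $\Q$-divisor $A$
with coefficients in $[0,1)$. Its support lies in the covering of
\ref{multiple}. So this formula restricts to (\ref{canonical}) on each
fibre, and the union $\Sigma={\rm Supp}(A)$ of the sets $\Sigma_Z$ is
\'etale over $B$. Let $\Delta\subset W$ be the union of the sets
$\Delta_Z$.

\begin{assumption}\label{ass}
The monodromy of $f:X\to B$ on $H^*(F,\Q)$ is trivial, and on each fibre of
$W\to B$ the invertible sheaf $\sN$ is globally generated.
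\end{assumption}

By \cite{Del1}, 4.1.1, each $s\in H^0(F,\omega_F)$ then extends to a
holomorphic $n$-form $\tilde s$ on a smooth projective compactification of
$X$. In particular $\tilde s$ is closed. We choose $\tilde s$ to depend
linearly on $s$, and we write $s$ as well for the induced section of $\sN$
on $W$. These sections generate $\sN$. For a local function $h$ on $W$ the
equation
\begin{equation}\label{derivation}
d(\varphi^*h)\wedge\tilde s=dt\wedge\delta_s(h)
\end{equation}
defines a local section $\delta_s(h)$ of $\sN$. So $\delta_s$ is a
derivation with values in $\sN$, and $\delta_s(t)=s$. For $s\neq 0$,
$$
v_s=s^{-1}\cdot\delta_s
$$
is a meromorphic vector field on $W$. It lifts $\partial_t$, and it is
holomorphic wherever the section $s$ of $\sN$ is non-zero, even at critical
values of $\varphi$.

Outside of the critical values, $\varpi_\gamma=\int_\gamma\tilde s$ is a
closed multivalued holomorphic one-form on $W$, restricting to the period
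of $s$ on each fibre. Let $(z,t)$ be coordinates with $v_s(z)=0$. Then
(\ref{derivation}) gives $dz\wedge\varpi_\gamma=0$, and since
$\varpi_\gamma$ is closed,
\begin{equation}\label{periods}
\varpi_\gamma=\pi_\gamma(z)\,dz,\quad\mbox{with $\pi_\gamma$
independent of $t$}.
\end{equation}

\begin{proposition}\label{etale}
Under \ref{ass}, $\Delta$ is a finite \'etale covering of $B$, and
$\delta_s$ is a section of $T_W(-\log\Delta)\otimes\sN$ for all $s$.
\end{proposition}

\begin{proof}
Given $p\in W$, choose $s$ with $s(p)\neq 0$, and coordinates $(z,t)$ with
$v_s(z)=0$ on a neighborhood $D_1\times D$ as in \ref{multiple}, on which
$s$ has no zero. By (\ref{periods}) the space of germs of periods at a
fixed point of $\partial D_1$ is independent of $t$. The set
$\Delta\cap(D_1\times\{t\})$ is the smallest finite subset of $D_1$ outside
of which these germs can be continued along all paths. So it is
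independent of $t$ as well. Hence $\Delta$ is a covering of $B$, and
near $p$ it is tangent to $v_s$. The sections with $s(p)\neq 0$ span
$H^0(F,\omega_F)$, so the last statement follows by linearity.
\end{proof}

Let $\xi\in H^1(Z,T_Z(-\Delta_Z))$ be the Kodaira Spencer class of the
family of pointed curves $(W,\Delta)$.

\begin{proposition}\label{constant}
In addition to \ref{ass}, assume that some fibre is not of unitary type, or
that $\xi=0$ on all fibres. Then:
\begin{enumerate}
\item[i)] Over small disks $D\subset B$ there are isomorphisms
$(W,\Delta)\simeq(Z,\Delta_Z)\times D$ for which all the measures $\mu_s$
are independent of $t$.
\item[ii)] If $d>0$, then $v_s=\partial_t$ under these isomorphisms.
\item[iii)] If these isomorphisms also make $\Sigma$ constant, then $f$ is
isotrivial.
\end{enumerate}
\end{proposition}

\begin{proof}
If some fibre is not of unitary type, there is a quotient of two periods
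which is not constant on that fibre. It is a local meromorphic function on
$W$, independent of $s$, and by (\ref{periods}) it is killed by $v_s$. This
determines $v_s$. So all the $v_s$ coincide, and since the sections $s$
have no common zero, they are holomorphic everywhere. Their flow gives i)
and ii).

Otherwise $\xi=0$, and we choose any isomorphism
$(W,\Delta)\simeq(Z,\Delta_Z)\times D$. Write
$\varpi_\gamma=\varpi'+w\,dt$, with $\varpi'$ a form along $Z$. Then
$w=-\varpi'(v_s-\partial_t)$. On each fibre $w$ is multivalued
holomorphic, and $|w|$ is single valued. By (\ref{exponent}) and
\ref{etale}, $|w|$ is bounded and tends to zero along $\Delta_Z$. So $w$ is
locally constant on each fibre, and zero if $d>0$. The latter gives ii).
Since $\varpi_\gamma$ is closed, $\varpi'$ is independent of $t$, and i)
follows.

For iii) fix $s\neq 0$. The order of $s$ at $p\in Z$, as a section of
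$\sN$, is the largest $k$ for which $|z|^{-2k}\mu_s$ is locally integrable.
So by i) the zero divisor of $s$ is independent of $t$. A section $\tau$ of
$f_*\omega_{X/B}^\nu$ over $D$ is of the form $\psi\cdot s^\nu$, with $\psi$
meromorphic on $Z\times D$, and with poles only along $\Sigma$ and the zeros
of $s$. For all but finitely many $z$ the function $\psi(z,t)$ is therefore
holomorphic in $t$, and
$$
N_\tau(t)=\int_Z|\psi(z,t)|^{2/\nu}\,\mu_s
$$
is subharmonic. Now apply \ref{subharmonic}.
\end{proof}

\begin{corollary}\label{torelli}
Assume \ref{ass}, and that $\Sigma=\emptyset$. If all fibres are of unitary
type and $d>0$, assume moreover that the multiplication map
$$
H^0(Z,\sN)\otimes H^0(Z,\omega_Z^2(\Delta_Z)\otimes\sN^{-1})
\longrightarrow H^0(Z,\omega_Z^2(\Delta_Z))
$$
is surjective for all fibres. Then $f$ is isotrivial.
\end{corollary}

\begin{proof}
By \ref{constant} we may assume that all fibres are of unitary type, and we
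have to show that $\xi=0$. If $d=0$, the Hodge structure
$H^1(Z)\subset H^1(F)$ is constant, and the Torelli theorem for curves
applies. If $d>0$, the restriction of $\delta_s$ to $Z$ lifts $s$ in the
exact sequence
$$
0\longrightarrow T_Z(-\Delta_Z)\otimes\sN\longrightarrow
(T_W(-\log\Delta)\otimes\sN)|_Z\longrightarrow\sN|_Z\longrightarrow 0.
$$
So $s\cdot\xi=0$ for all $s$. By Serre duality $\xi$ annihilates the image
of the multiplication map.
\end{proof}

\section{Multiple fibres and cyclic coverings}

For a polarized variation of Hodge structures on a curve we write $\theta$
for the Higgs field on the sum of the Hodge bundles, and $\|\ \|$ for the
Hodge norm. If $e\neq 0$ is a holomorphic section of a Hodge bundle with
$\theta(e)=0$, then Griffiths' curvature formula gives
\begin{equation}\label{curvature}
\frac{\partial^2}{\partial t\,\partial\bar t}\log\|e\|^2\geq
\frac{\|\theta(\partial_t)^*e\|^2}{\|e\|^2}
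\end{equation}
(see \cite{V-Z}, 1.1). The next lemma is a local version of \cite{V-Z},
3.1, i). The point is that it involves $\partial_t$, and not
$t\,\partial_t$.

\begin{lemma}\label{nopole}
Let $f:X\to B$ be smooth and projective, and let $\pi:Y\to X$ be a
generically finite projective morphism from a manifold, such that
$f\circ\pi$ is smooth outside of the fibre over $t=0$. Let $s'$ be a
section of $\pi^*\omega_{X/B}$, regarded as a section of the Hodge bundle of
type $(n,0)$ of $f\circ\pi$. Then for all $k$ the norm of
$\theta(\partial_t)^k(s')$ is bounded near $t=0$ by a power of $|\log|t||$.
\end{lemma}

\begin{proof}
We may assume that the fibre $Y_0$ has normal crossings. Multiplication by
$s'$ and pullback of forms define maps
$$
\pi^*(\Omega^p_X\otimes\omega_{X/B}^{-1})\longrightarrow\Omega^p_Y(\log Y_0).
$$
They induce a morphism from the pullback of the exact sequence
$$
0\longrightarrow f^*\Omega^1_B\otimes\Omega^{p-1}_{X/B}\longrightarrow
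\Omega^p_X\longrightarrow\Omega^p_{X/B}\longrightarrow 0,
$$
tensored with $\omega_{X/B}^{-1}$, to its logarithmic analogue on $Y$.
Hence the maps
$$
R^kf_*(\Omega^{n-k}_{X/B}\otimes\omega_{X/B}^{-1})\longrightarrow
R^k(f\circ\pi)_*\Omega^{n-k}_{Y/B}(\log Y_0)
$$
commute with the connecting homomorphisms. For $k=0$ the image of $1$ is
$s'$. On the right the connecting homomorphism is $\theta$, and on the left
it has no pole at $t=0$. So $\theta(\partial_t)^k(s')$ is a holomorphic
section of the sheaf on the right. After semistable reduction it becomes a
section of the canonical extension of the Hodge bundle \cite{Ste}, and the
norm estimates of \cite{Sch} apply.
\end{proof}

\begin{proposition}\label{fixed}
Let $U$ be normal, with $\pi_1(U)$ small. Assume that $p_g(F)>0$, that the
monodromy on $H^*(F,\Q)$ is trivial, and that $W=\P^1\times U$, with
$\Delta_Z$ independent of $u\in U$. Let $\sigma:U\to\P^1$ be a morphism
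with $\sigma(u)\in\Sigma_Z$ for all $u$. Then $\sigma$ is constant.
\end{proposition}

\begin{proof}
Fix $s\neq 0$ in the constant space $H^0(F,\omega_F)$. By \ref{count}, ii),
the assumption \ref{ass} holds over each curve $B\to U$, and $d\geq 3$. So
the trivializations in \ref{constant} agree with the given one. Hence
$\mu=\mu_s$ is independent of $u$, and for a coordinate $z$ on $\P^1$
\begin{equation}\label{dz}
dz\wedge\tilde s=0\quad\mbox{on }V\times_UB.
\end{equation}
By \ref{multiple}, $m=m_{\sigma(u)}\geq 2$ is constant. Suppose that
$\sigma$ is not constant.

\smallskip\noindent
{\it The orbifold defined by $\sigma$.}
Factor $\sigma$ as $U\to C\to\P^1$, with $C$ a smooth projective curve and
with the general fibre of $U\to C$ irreducible. Let $C_0$ be the image of
$U$. For $u\in U$ over $c\in C_0$, let $e(u)$ be the largest integer such
that a coordinate $t$ centered at $c$ has an $e(u)$-th root in the analytic
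local ring of $U$ at $u$. Let $\sU$ be a small contractible neighborhood of
$u$, and $U^\circ\subset U$ any sufficiently small Zariski open dense subset.
Since $U$ is normal, the winding numbers of $t$ along the loops in
$\sU\cap U^\circ$ form the group $e(u)\cdot\Z$.

Let $e_c$ be the greatest common divisor of the $e(u)$ for $u$ over $c$,
and put $e_c=\infty$ for $c\notin C_0$. Then $\pi_1(U)$ surjects onto the
fundamental group of the orbifold $(C,e_c)$. The latter is small, hence
$$
\deg\Big(K_C+\sum_c\Big(1-\frac{1}{e_c}\Big)\cdot c\Big)\leq 0.
$$
So either $C=\P^1$, or $C$ is elliptic and all $e_c$ are one. In both cases
some negative multiple of this $\Q$-divisor has a non-zero section. Its root
is a multivalued vector field $\eta$ on $C$, determined up to roots of
unity, and at each point $c$
\begin{equation}\label{eta}
\eta=O(1)\cdot t^{1-1/e_c}\,\partial_t.
\end{equation}

Let $T_0\subset C_0$ be the finite set of points over which there is no
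smooth point of $U$ at which $U\to C$ is submersive. Choose a finite set
$M\subset U$ lying over $T_0$ such that, for all $c\in T_0$, the number $e_c$
is the greatest common divisor of the $e(u)$ with $u\in M$ over $c$. The map
$\sigma$ omits at most two values. So we can choose the coordinate $z$ with
$$
\P^1-\sigma(U)\subset\{0,\infty\}\quad\mbox{and}\quad
\sigma(M)\cap\{0,\infty\}=\emptyset.
$$

\smallskip\noindent
{\it The cyclic covering.}
Let $\lambda\in\C$ be such that for no $u\in M\cup\{u_0\}$ the point
$\lambda\cdot\sigma(u)$ is a critical value of $\varphi$ on the fibre over
$u$. Here $u_0$ is some fixed point with $\sigma(u_0)\neq 0,\infty$. This
excludes finitely many $\lambda$. The rational function
$$
R(z,x)=\frac{z-\lambda x}{z-x}
$$
on $\P^1\times\P^1$ has the diagonal as its polar divisor. Let $\pi:Y\to V$
be the normalization of the covering $y^m=R(z,\sigma)$. The coefficient of
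$\varphi^*(\sigma(u))$ in (\ref{canonical}) is at least $1/m$. So
$R(z,\sigma)\cdot s^m$ is a holomorphic $m$-canonical form, and
$s'=y\cdot\pi^*s$ is a section of the pullback of the relative canonical
sheaf.

Locally on $V$ the function $z-\sigma$ is an $m$-th power. In fact, this is
true on each fibre of $f$, so for all values of the parameters its
Weierstrass polynomial is the $m$-th power of a monic polynomial, and the
coefficients of that root are polynomials in those of the power. Hence $\pi$
is \'etale along $z=\sigma$, away from $\sigma=0,\infty$. By the choice of
$\lambda$, the morphism $Y\to U$ is smooth over a neighborhood of
$M\cup\{u_0\}$.

Choose Zariski open dense subsets $U^\circ\subset U$ and $C^\circ\subset C$
such that $U^\circ$ is smooth, $Y$ is smooth over $U^\circ$, and
$U^\circ\to C^\circ$ is a topological fibre bundle with connected fibres. Let
$\HH$ be the variation of Hodge structures on $U^\circ$ given by the
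primitive part of $H^n(Y_u)$.

The section $s'$ of $\HH\otimes\sO_{U^\circ}$ is flat along the fibres of
$U^\circ\to C^\circ$. Indeed, over a curve on which $\sigma$ is constant, $y$
is an algebraic function of $z$. So by (\ref{dz}) the form
$y\cdot\pi^*\tilde s$ is closed, outside of the poles of $y$. The image of
$s'$ in the cohomology of the complement of these poles is therefore flat.
The kernel of the restriction to this complement is a subvariation without
$(n,0)$ part. So $s'$ lies in its orthogonal complement, and $s'$ itself is
flat along the curve.

By the theorem of the fixed part (\cite{Del1}, 4.1.2), the invariants of
$\HH$ along the fibres form a polarized variation of Hodge structures $\W$ on
$C^\circ$. The section $s'$ descends to $C^\circ$. Up to a constant factor,
$\|s'\|^2$ is the pullback of the function
$$
N(x)=\int_{\P^1}|R(z,x)|^{2/m}\,\mu .
$$

\smallskip\noindent
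{\it The function $N$ is bounded.}
Near a point $\sigma(u)$ this follows from the continuity of $N_\tau$, for
$\tau=R(z,\sigma)\cdot s^m$, on a curve through $u$ on which $\sigma$ is not
constant. Near $x=0$ we use
$$
|R(z,x)|^{2/m}\leq 1+|\lambda-1|^{2/m}\cdot\Big|\frac{x}{z-x}\Big|^{2/m}.
$$
The integral of the last term over $|z-x|\geq|x|/2$ tends to zero with $x$,
by dominated convergence. By (\ref{density}), its integral over
$|z-x|\leq|x|/2$ is $O(|x|^{2-2\beta})$. So
\begin{equation}\label{limit}
\limsup_{x\to 0}N(x)\leq\mu(\P^1).
\end{equation}
The same computation in the coordinates $1/z$ and $1/x$ bounds $N$ near
$\infty$.

\smallskip\noindent
{\it The function $N$ is constant.}
Let $k\geq 0$ be the largest integer with $\theta(\eta)^k(s')\neq 0$. By
(\ref{curvature}), the single valued function
$$
\Phi=\log\|\theta(\eta)^k(s')\|^2
$$
is subharmonic on the complement of a finite subset of $C$. At a point $c$ of
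this subset there are three cases.
\begin{enumerate}
\item[a)] $c\notin C_0$. The operator $\theta(t\,\partial_t)$ is bounded for
the Hodge norm \cite{Sch}, and $\|s'\|$ is bounded. By (\ref{eta}), $\Phi$ is
bounded from above.
\item[b)] $c\in T_0$. Near a point $u\in M$ over $c$ the local system $\HH$
is trivial. So the $e(u)$-th power of the local monodromy of $\W$ is trivial,
and so is its $e_c$-th power. Hence $\W$ extends across the origin in the
coordinate $t^{1/e_c}$. In this coordinate $\eta$ is bounded by (\ref{eta}),
and again $\Phi$ is bounded from above.
\item[c)] $c\in C_0-T_0$. There is a curve in $U$ which meets $U^\circ$ and
which is \'etale over $C$ at some point over $c$. Applying \ref{nopole} to
this curve one finds $\Phi\leq O(\log|\log|t||)$.
\end{enumerate}
So $\Phi$ extends to a subharmonic function on $C$, and it is constant. By
(\ref{curvature}), $\theta(\eta)^k(s')$ is killed by the adjoint of $\theta$,
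hence orthogonal to the image of $\theta$. This forces $k=0$, and $N$ is
constant.

\smallskip
Now (\ref{limit}) gives $N(x)\leq\mu(\P^1)$, for a fixed general $x$ and for
all but finitely many $\lambda$. This is absurd, since $N(x)$ tends to infinity
with $\lambda$.
\end{proof}

\section{The proofs of \ref{main1}, \ref{main2} and \ref{main3}}

To apply \ref{torelli} one has to choose the right \'etale covering.

\begin{lemma}\label{goodcover}
If (\ref{orb}) holds, then $F$ has a connected finite \'etale covering $F'$
such that $\omega_{F'}$ is globally generated, and such that for $F'$ either
$\ell=0$, or $\ell\geq 3$. If $F'$ is of unitary type and $d>0$, one has in
addition $d-\ell\geq 3$.
\end{lemma}

\begin{proof}
By (\ref{orb}) there is a Galois covering of $Z$ of genus at least one, with
ramification index $m_p$ over each $p$. The normalized pullback of $F$ is
\'etale over $F$. So we may assume that $g\geq 1$ and that all $m_p$ are one.

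Let $r$ be the order of $\omega_G$. As in (\ref{canonical}), the absence of
multiple fibres implies that $\omega_F^r$ is the pullback of an invertible
sheaf on $Z$. After an \'etale base change of degree $r$ this sheaf has an
$r$-th root $\sN$. The sheaf $\omega_F\otimes\varphi^*\sN^{-1}$ has order $r$,
on $F$ and on $G$. Passing to the \'etale covering which it defines, we may
assume that $\omega_F=\varphi^*\sN$.

Finally we make a cyclic \'etale base change of degree three. It multiplies
$\ell$ and $d$ by three, so the inequalities follow from \ref{count}, i). If
$\ell\geq 3$, the sheaf $\sN$ is globally generated. If $\ell=0$, then
$g\geq 2$, and $x$ is a base point of $\sN$ only if
$\sN=\omega_Z(x-x')$ for some $x'\neq x$. A second base point can only exist
if $Z$ is hyperelliptic, and it is then conjugate to $x'$. So there are at most
two base points. Since $\Z/3$ acts freely on them, there are none.
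\end{proof}

\noindent {\it Proof of} \ \ref{main1}.
We may replace $T$ by a smooth curve $B$. Assume that the image of $\pi_1(B)$
in $\pi_1(U)$ is small. For one fibre over $B$ choose $F'$ as in
\ref{goodcover}, and let $f':V'\to U'$ be given by \ref{cover}. Replacing $B$
by a finite covering, we can lift $B\to U$ to a curve in $U'$ over which $F'$
occurs as a fibre. By \ref{cover}, b), the monodromy group of the induced
family $X'\to B$ is small. By \ref{finite} it becomes trivial on a further
covering. After shrinking $B$, the canonical sheaves of all fibres are globally
generated. So \ref{ass} holds, and $\Sigma=\emptyset$.

The numbers $\ell$ and $d$ are constant on $B$, the second one by \ref{etale}.
If all fibres are of unitary type and $d>0$, the two sheaves which are
multiplied in \ref{torelli} have degrees $2g-2+\ell$ and $2g-2+d-\ell$. Both
are at least $2g+1$, and the multiplication map is surjective by \cite{Mum},
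Theorem 6. So $X'\to B$ is isotrivial, and by \ref{descent} the pullback of $f$
to $B$ is isotrivial, contrary to the assumption.

A finitely generated group with a non-abelian free subgroup has exponential
growth, so the last statement of \ref{main1} follows. \qed

\medskip
\noindent {\it Proof of} \ \ref{main2}.
Assume that $\pi_1(U)$ is small. We have to show that $f$ is isotrivial. By
\ref{multiple}, (\ref{orb}) holds for all fibres or for none, and by
\ref{main1} we may assume the latter. Then the orbifold $(Z,m_p)$ has a finite
fundamental group, and $\pi_1(F)$ is an extension of this group by a quotient of
$\pi_1(G)$. By \cite{Bea} it is virtually abelian. So for the covering $F'$ with
$p_g(F')>0$ the normal variety $U'$ of \ref{cover} has a small fundamental
group. By \ref{descent} we may replace $f$ by $f'$. Using \ref{main1} once more,
we are reduced to the case $p_g(F)>0$ and $Z=\P^1$. We are free to replace $U$
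by finite \'etale coverings, hence by \ref{finite} to assume that the monodromy
is trivial.

Let $\Delta$ and $\Sigma$ be the unions in $W$ of the sets $\Delta_Z$ and
$\Sigma_Z$. By \ref{count}, ii), \ref{multiple} and \ref{etale}, their pullbacks
to each curve $B\to U$ are finite \'etale coverings. This implies that they are
finite and \'etale over $U$. In fact, let $U^\circ$ be a smooth open dense
subset over which the set of critical values of $\varphi$ is finite and \'etale.
Joining points by curves, one sees that $\Delta|_{U^\circ}$ is a union of
components of this covering, that $\Delta$ is its closure, and that all fibres of
$\Delta\to U$ have $d$ points. Over a small neighborhood of any point, $\Delta$
therefore splits into $d$ pieces, each finite and bijective over that
neighborhood. Since $U$ is normal, they are sections. The same argument applies
to $\Sigma$.

So we may assume that $\Delta$ and $\Sigma$ are each a disjoint union of
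sections. By \ref{count}, ii), we can identify $W$ with $\P^1\times U$ in such a
way that three of the sections in $\Delta$ are $0$, $1$ and $\infty$. The other
ones are morphisms $U\to\P^1-\{0,1,\infty\}$. They are constant, since otherwise
the image of $\pi_1(U)$ would have finite index in a free group of rank two. By
\ref{fixed} the sections in $\Sigma$ are constant as well. Now \ref{constant},
iii), shows that $f$ is isotrivial over each curve in $U$, hence isotrivial.
\qed

\medskip
\noindent {\it Proof of} \ \ref{main3}.
By \ref{main2}, applied to $T$, it is sufficient to show that a minimal surface
$F$ with $\kappa(F)=1$, all of whose finite \'etale coverings have $p_g=0$, is
simply connected. By \ref{goodcover}, (\ref{orb}) fails. So $\pi_1(F)$ is
virtually abelian, hence residually finite, and Kodaira's canonical bundle
formula gives $\chi(\sO_F)\geq 1$. A non-trivial finite \'etale covering would
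have $\chi\geq 2$, hence $p_g>0$. \qed

\begin{remark}\label{extremal}
Assume that $Z=\P^1$, that $p_g(F)>0$ and that $\varphi$ has no multiple
fibres. The multiplication map in \ref{torelli} is then surjective for
$d\geq\ell+2$. So \ref{finite}, \ref{count} and \ref{torelli} give the
conclusion of \ref{main1}, unless all fibres over $T$ are of unitary type with
$d=\ell+1$. The elliptic surfaces with six fibres of type $II^*$ and no other
singular fibres are of this kind. For such $T$ we do not know whether ii) holds.
\end{remark}

\end{document}
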